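# A short proof that arithmeticity is decidable in solvable algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detinko, Flannery and de Graaf proved that one can decide whether a finitely generated subgroup of $G_{\mathbb Q}$ is arithmetic, when $G$ is a solvable algebraic $\mathbb Q$-group. We give a short proof from textbook facts. The algorithm never constructs generators of $G_{\mathbb Z}$. It uses linear algebra, polynomial factorization, and one search for multiplicative relations among given algebraic numbers. A variant runs in polynomial time when $G$ is connected.

## 1. Introduction

For $X\le \mathrm{GL}_n(\mathbb C)$ write $X_{\mathbb Q}=X\cap \mathrm{GL}_n(\mathbb Q)$ and $X_{\mathbb Z}=X\cap \mathrm{GL}_n(\mathbb Z)$. Let $G\le \mathrm{GL}_n(\mathbb C)$ be a solvable algebraic group defined over $\mathbb Q$, not necessarily connected. A subgroup of $G_{\mathbb Q}$ is *arithmetic* if it is commensurable with $G_{\mathbb Z}$.

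As in [1], $G$ is specified by a basis of $\mathfrak g=\operatorname{Lie}(G)\cap M_n(\mathbb Q)$. If $G$ is given by equations instead, one finds $\mathfrak g$ by linearizing the radical of their ideal at the identity.

**Theorem 1** (Detinko, Flannery and de Graaf [1]). *There is an algorithm which, given $G$ and a finite set $S\subseteq G_{\mathbb Q}$, decides whether $H=\langle S\rangle$ is arithmetic.*

### Previous work

The simplest proof I know of is the original one, which is also the one presented in the survey [2, §5]. It has three parts.

1. It tests whether $H_{\mathbb Z}$ has finite index in $H$. This uses a congruence homomorphism, a presentation of its finite image [3], and a trace criterion of Babai, Beals and Rockmore [4].
2. It constructs generators of a finite-index subgroup of $G_{\mathbb Z}$. This uses a Cartan subalgebra of $\mathfrak g$, the algorithm of de Graaf and Pavan for unipotent groups [5], and the algorithm of Faccin, de Graaf and Plesken for tori [6]. The last of these computes unit groups of orders in number fields.
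3. It computes and compares the Hirsch numbers of the two groups. This uses an algorithm of Detinko, Flannery and O'Brien and a finite-index theorem of Robinson, both in [7].

The general algorithm of Grunewald and Segal [8] could replace part 2, but it is much more involved.

### What is new

We prove Theorem 1 without citing any of these results. We replace them by an explicit criterion (Theorem 5), read off from the associative algebra generated by $\mathfrak g$. There are three simplifications.

- Intersecting $H$ with this algebra replaces congruence subgroups and presentations. Part 1 becomes an inspection of characteristic polynomials.
- Part 2 disappears. All we need to know about $G_{\mathbb Z}$ is given by the nilpotent part of $\mathfrak g$ and the signature of a rational quadratic form.
- Part 3 becomes a count of multiplicative relations and the computation of one invariant subspace. No polycyclic sequences are computed.

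Sections 2–5 contain the whole proof. The algorithm of [1] is shown to be practical by experiments, with no bound on its running time. Section 6, which is not needed for Theorem 1, adds the following bound. I have not found it in the literature.

**Supplement.** *The question can be decided deterministically in time polynomial in the length of the input and the number of connected components of $G$.*

I have not implemented the algorithm. The auxiliary algorithms of [1], for generating arithmetic subgroups and for testing integrality when no ambient $G$ is given, are neither used nor reproved.

The three lemmas of Section 3 are versions of known facts, and each is proved in full. Lemma 2 is related to the integrality criteria in [1, 4, 9]. Lemma 3 belongs to Mal'cev's theory of nilpotent groups [10, Ch. 6]. Lemma 4 combines Ono's unit theorem for tori (see [11, §4.5]) with the classical use of signatures of trace forms. The enveloping algebra of the Lie algebra of a torus is used in [6], and the idea of evaluating relators to reach the unipotent radical is used in [7].

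## 2. Setting

Besides Schreier's lemma and the Baker–Campbell–Hausdorff formula, we use three textbook facts. For the first two see [12, §§7, 8, 10, 18].

**(F1) Solvable groups.** The identity component $G^\circ$ has finite index in $G$. It is generated by $\exp(\mathfrak g\otimes\mathbb C)$ and is triangularizable over $\mathbb C$. Moreover $G^\circ=T\ltimes U$, where $T$ is a torus defined over $\mathbb Q$ and $U$ is the set of unipotent elements of $G$. The logarithm maps $U$ bijectively onto the set of nilpotent elements of $\mathfrak g\otimes \mathbb C$.

**(F2) Tori.** Let $D\le(\mathbb C^\times)^d$ be a connected algebraic subgroup. Let $\Lambda$ be the set of $\lambda\in\mathbb Z^d$ with $\lambda\cdot x=0$ for all $x\in\operatorname{Lie}D$. Then $D$ is defined by the equations $z^\lambda=1$, and $\operatorname{Lie}D$ by the equations $\lambda\cdot x=0$, for $\lambda\in\Lambda$. Here $z^\lambda=\prod_i z_i^{\lambda_i}$.

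**(F3) Dirichlet's unit theorem.** Let $F=F_1\times\dots\times F_p$ be a product of number fields, and let $\mathcal O$ be the product of their rings of integers. Let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_p$ be the set of ring homomorphisms $F\to\mathbb C$, where those in $\Sigma_i$ factor through $F_i$. Then $\mathcal O^\times$ is finitely generated, and $\ell(e)=(\log|\sigma e|)_{\sigma\in\Sigma}$ induces an isomorphism from $\mathcal O^\times\otimes\mathbb R$ onto
$$V=\Big\{x\in\mathbb R^\Sigma:\ x_{\bar\sigma}=x_\sigma\text{ for all }\sigma,\quad \sum_{\sigma\in\Sigma_i}x_\sigma=0\text{ for all }i\Big\}.$$

We also use the index formula. If $N\le P$ are groups and $f$ is a homomorphism on $P$, then
$$|P:N|=|f(P):f(N)|\cdot|\ker f:N\cap\ker f|.\tag{1}$$

### The algebra

Let $A\subseteq M_n(\mathbb Q)$ be the associative algebra generated by $1$ and $\mathfrak g$. By (F1), $A$ is triangularizable over $\mathbb C$. So its nilpotent elements form an ideal $J$ with $J^n=0$, and $A/J$ is commutative with no nonzero nilpotents. Hence
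$$F:=A/J=F_1\times\dots\times F_p$$
is a product of number fields. We use the notation of (F3) for $F$, and identify $F\otimes\mathbb C$ with $\mathbb C^\Sigma$. Write $\pi$ for the projection $A\to F$ and for its complexification.

By (F1), $G^\circ\subseteq A\otimes\mathbb C$. Therefore the groups
$$K=H\cap A^\times,\qquad \Gamma=G_{\mathbb Z}\cap A^\times$$
have index at most $|G:G^\circ|$ in $H$ and $G_{\mathbb Z}$ respectively.

An element $g\in A\otimes\mathbb C$ is unipotent exactly when $\pi(g)=1$. So the kernels of $\pi$ on $G^\circ$, $K$ and $\Gamma$ are $U$, $K\cap U$ and $U_{\mathbb Z}$.

Finally, put
$$\mathfrak u=\mathfrak g\cap J,\qquad \mathfrak t=\{(x_1,\dots,x_p)\in\pi(\mathfrak g):\ \operatorname{Tr}_{F_i/\mathbb Q}(x_i)=0\text{ for all }i\}.$$
Then $U_{\mathbb Q}=\exp\mathfrak u$. Let $r$ be the number of positive coefficients in a diagonalization of the quadratic form $\operatorname{Tr}_{F/\mathbb Q}(x^2)$ on $\mathfrak t$.

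## 3. Three lemmas

**Lemma 2.** *Let $P=\langle g_1,\dots,g_m\rangle\le A^\times$. The following are equivalent.*

1. *$P_{\mathbb Z}$ has finite index in $P$.*
2. *The characteristic polynomial of each $g_i$ has integer coefficients and constant term $\pm1$.*
3. *$\pi(P)\subseteq\mathcal O^\times$.*

*Proof.* If 1 holds, a positive power of $g_i$ lies in $\mathrm{GL}_n(\mathbb Z)$. So the eigenvalues of $g_i$ are algebraic units, which gives 2. If 2 holds, the elements $\pi(g_i)^{\pm1}$ are integral over $\mathbb Z$ by Cayley–Hamilton, which gives 3.

Assume 3. Choose a finitely generated additive subgroup $L\subseteq A$ with $1\in L$ and $\pi(L)=\mathcal O$. Then $g_i^{\pm1}L\subseteq L+J$. So there is a finitely generated additive subgroup $X\subseteq J$ with $g_i^{\pm1}L\subseteq L+X$ for all $i$. Consider the finitely generated additive group
$$M=L+LX+\dots+LX^{n-1},$$
where products denote additive spans. Since $1\in L$ and $X^n=0$,
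$$g_i^{\pm1}LX^j\subseteq LX^j+X^{j+1}\subseteq M .$$
Thus $PM\subseteq M$, and so $P\subseteq M$. Hence $dP\subseteq M_n(\mathbb Z)$ for some integer $d\geq1$.

It follows that $d\mathbb Z^n\subseteq g\mathbb Z^n\subseteq d^{-1}\mathbb Z^n$ for all $g\in P$. The $P$-orbit of the lattice $\mathbb Z^n$ is therefore finite, and its stabilizer is $P_{\mathbb Z}$. ∎

By the Baker–Campbell–Hausdorff formula, the map
$$\varphi:U_{\mathbb Q}\to\mathfrak u/[\mathfrak u,\mathfrak u],\qquad g\mapsto\log g+[\mathfrak u,\mathfrak u],$$
is a homomorphism. It commutes with conjugation by $G_{\mathbb Q}$.

**Lemma 3.** *A subgroup $N\le U_{\mathbb Z}$ has finite index if and only if $\varphi(N)$ spans $\mathfrak u/[\mathfrak u,\mathfrak u]$ over $\mathbb Q$.*

*Proof.* By Lemma 2, every element of $U_{\mathbb Q}$ has a positive power in $U_{\mathbb Z}$. If $N$ has finite index, it also has a positive power in $N$. As $\varphi$ is onto, $\varphi(N)$ spans.

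Conversely, suppose that $\varphi(N)$ spans. Put $\mathfrak u_1=\mathfrak u$, $\mathfrak u_{i+1}=[\mathfrak u,\mathfrak u_i]$ and $U_i=\exp\mathfrak u_i$, so that $U_n=1$. By the Baker–Campbell–Hausdorff formula, $U_i$ is a group and $\log$ induces a homomorphism $\varphi_i:U_i\to\mathfrak u_i/\mathfrak u_{i+1}$ with kernel $U_{i+1}$. The same formula gives, for group commutators,
$$\log[g,h]\equiv[\log g,\log h]\pmod{\mathfrak u_{i+2}}\qquad(g\in U_1,\ h\in U_i).$$
By induction on $i$, it follows that $\varphi_i(N\cap U_i)$ spans $\mathfrak u_i/\mathfrak u_{i+1}$.

The group $\varphi_i(U_{\mathbb Z}\cap U_i)$ is finitely generated, because $n!\log U_{\mathbb Z}\subseteq M_n(\mathbb Z)$. So its spanning subgroup $\varphi_i(N\cap U_i)$ has finite index in it. Now apply (1) to $\varphi_1,\dots,\varphi_{n-1}$ in turn. ∎

**Lemma 4.** *The group $\pi(\Gamma)$ is a subgroup of $\mathcal O^\times$ of rank $r$.*

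*Proof.* The inclusion follows from Lemma 2, applied to cyclic subgroups. The group $D=\pi(G^\circ)\le(\mathbb C^\times)^\Sigma$ is connected and algebraic, with Lie algebra $\pi(\mathfrak g)\otimes\mathbb C$. Let $\Lambda$ be as in (F2), and put $\Delta=D\cap\mathcal O^\times$.

*Step 1: $\pi(\Gamma)$ and $\Delta$ have the same rank.* Every element of $\Gamma$ has a positive power in $G^\circ$. So every element of $\pi(\Gamma)$ has a positive power in $\Delta$.

Conversely, let $e\in\Delta$. The map $\pi:T\to D$ is bijective and defined over $\mathbb Q$. So the preimage $t\in T$ of $e$ is fixed by all automorphisms of $\mathbb C$, and hence is rational. By Lemma 2, a positive power of $t$ lies in $\Gamma$. Thus a positive power of $e$ lies in $\pi(\Gamma)$.

*Step 2: the rank of $\Delta$ is $\dim(V\cap\Lambda^\perp)$.* Let $E\subset\mathbb C$ be the Galois number field generated by all $\sigma(F)$. Its Galois group permutes $\Sigma$, and so acts on $\mathbb Z^\Sigma$. It preserves $\Lambda$, because $\tau(\lambda\cdot x)=(\tau\lambda)\cdot x$ for $x\in\pi(\mathfrak g)$ and $\tau\in\operatorname{Gal}(E/\mathbb Q)$.

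Let $\lambda_1,\dots,\lambda_q$ be a basis of $\Lambda$. By (F2), $\Delta$ is the kernel of
$$\Phi:\mathcal O^\times\to(\mathcal O_E^\times)^q,\qquad e\mapsto(e^{\lambda_1},\dots,e^{\lambda_q}).$$
We have $\log|\tau(e^\lambda)|=(\tau\lambda)\cdot\ell(e)$. So (F3), applied to both $F$ and $E$, identifies $\Phi\otimes\mathbb R$ with the linear map $x\mapsto((\tau\lambda_j)\cdot x)_{j,\tau}$ on $V$. The kernel of this map is $V\cap\Lambda^\perp$, and tensoring with $\mathbb R$ preserves kernels.

*Step 3: this dimension is $r$.* The space $\mathfrak t\otimes\mathbb C$ is defined in $\mathbb C^\Sigma$ by the equations
$$\lambda\cdot z=0\quad(\lambda\in\Lambda),\qquad \sum_{\sigma\in\Sigma_i}z_\sigma=0\quad(1\le i\le p).$$
These have integer coefficients. Let $W_\pm$ be the space of real solutions with $z_{\bar\sigma}=\pm z_\sigma$ for all $\sigma$. Then $W_+=V\cap\Lambda^\perp$.

Since $F\otimes\mathbb R=\{z:z_{\bar\sigma}=\overline{z_\sigma}\text{ for all }\sigma\}$, taking real and imaginary parts gives
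$$\mathfrak t\otimes\mathbb R=W_+\oplus\sqrt{-1}\,W_- .$$
The form $\operatorname{Tr}(z^2)=\sum_\sigma z_\sigma^2$ is positive definite on the first summand and negative definite on the second. By Sylvester's law of inertia, $r=\dim W_+$. ∎

## 4. The criterion

Let $k_1,\dots,k_m$ generate $K$. For $a\in\mathbb Z^m$ write $k^a=k_1^{a_1}\cdots k_m^{a_m}$. Call $a$ a *relation* if $\pi(k^a)=1$. The relations form a subgroup $R\le\mathbb Z^m$, and $\pi(K)\cong\mathbb Z^m/R$.

Let $B$ be any maximal linearly independent subset of $R$, and put
$$Y=\{[k_i,k_j]:i<j\}\cup\{k^a:a\in B\}\ \subseteq\ K\cap U.$$
Let $\mathfrak v$ be the smallest subspace of $\mathfrak u$ that contains $[\mathfrak u,\mathfrak u]$ and $\log Y$ and is invariant under conjugation by each $k_i$.

**Theorem 5.** *The group $H$ is arithmetic if and only if all of the following hold:*

- **(a)** *the characteristic polynomial of each $k_i$ has integer coefficients and constant term $\pm1$;*
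- **(b)** *$m-|B|=r$;*
- **(c)** *$\mathfrak v=\mathfrak u$.*

*Proof.* The group $H$ is arithmetic if and only if $K$ and $\Gamma$ are commensurable, that is, $K\cap\Gamma=K_{\mathbb Z}$ has finite index in both. By Lemma 2, it has finite index in $K$ if and only if (a) holds.

Assume (a). By (1), $K_{\mathbb Z}$ has finite index in $\Gamma$ if and only if both
$$|\pi(\Gamma):\pi(K_{\mathbb Z})|\qquad\text{and}\qquad|U_{\mathbb Z}:K_{\mathbb Z}\cap U|$$
are finite.

The rank of $\pi(K_{\mathbb Z})$ equals that of $\pi(K)$, which is $m-|B|$. So by Lemma 4 the first index is finite if and only if (b) holds.

Let $N\le K\cap U$ be the normal closure of $Y$ in $K$. The span of $\varphi(N)$ is $\mathfrak v/[\mathfrak u,\mathfrak u]$. Since $K/N$ is abelian, each $g\in K\cap U$ is congruent modulo $N$ to $k^a$ for some $a\in R$. A positive multiple of $a$ is an integer combination of $B$, so $g$ has a positive power in $N$. By (a), it also has a positive power in $K_{\mathbb Z}$.

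Hence $\varphi(N)$, $\varphi(K\cap U)$ and $\varphi(K_{\mathbb Z}\cap U)$ all have the same span. By Lemma 3 the second index is finite if and only if (c) holds. ∎

## 5. Proof of Theorem 1

It remains to compute the objects in Theorem 5.

**Step 1: the data of $G$.** Find $A$ by closing the span of $1$ under multiplication by a basis of $\mathfrak g$. Find $J$ from the linear description
$$J=\{x\in A:\operatorname{tr}(xy)=0\text{ for all }y\in A\}.$$
Here the inclusion $\subseteq$ is clear in triangular form. For $\supseteq$, note that a matrix whose positive powers all have trace zero is nilpotent.

Split $F=A/J$ into fields by finding a primitive element and factoring its minimal polynomial. Linear algebra over $\mathbb Q$ now gives $\mathfrak u$, $\mathfrak t$ and $r$.

**Step 2: generators of $K$.** For $h,h'\in H$ we have $Kh=Kh'$ if and only if $h'h^{-1}\in A$, which is a test of membership in a known subspace. Starting from $1$, multiply coset representatives on the right by elements of $S\cup S^{-1}$ until no new coset appears. This stops because $|H:K|$ is finite. Schreier's lemma then gives generators $k_1,\dots,k_m$ of $K$. If (a) fails, answer "no".

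**Step 3: relations.** Now $\pi(K)\subseteq\mathcal O^\times$. By (F3), the real matrix $\Omega$ with columns $\ell(\pi(k_1)),\dots,\ell(\pi(k_m))$ satisfies
$$\operatorname{rank}\Omega+\operatorname{rank}R=m.\tag{2}$$
For $j=1,2,\dots$, do the following.

- Find, by exact arithmetic in $F$, a maximal independent set $B$ of relations with entries in $[-j,j]$.
- Approximate the minors of $\Omega$ of size $m-|B|$ with error less than $1/j$. The empty minor is $1$.
- Stop if some approximation has absolute value greater than $1/j$.

If the search stops, then $\operatorname{rank}\Omega\ge m-|B|$, so $|B|=\operatorname{rank}R$ by (2). It does stop: for large $j$ we have $|B|=\operatorname{rank}R$, and then (2) provides a nonzero minor of the required size.

**Step 4: the answer.** Start with the span of $[\mathfrak u,\mathfrak u]$ and $\log Y$. Add conjugates by the $k_i$ until the dimension stops growing. The result is $\mathfrak v$. Answer "yes" if (b) and (c) hold, and "no" otherwise.

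The answer is correct by Theorem 5. ∎

## 6. Polynomial time

To prove the Supplement we use a published result of Lenstra and Silverberg [13, Theorems 1.2, 1.10 and 1.11]. For a finite-dimensional commutative $\mathbb Q$-algebra given by structure constants, the following can be computed in deterministic polynomial time:

- the Jordan decomposition of an element;
- the residue fields and the projections onto them;
- generators of the group of multiplicative relations among given invertible elements.

For number fields the last item is due to Ge [14]. It replaces the search in Step 3.

One difficulty remains. A relation $a$ may have exponentially large entries, so we must avoid evaluating $k^a$. Let $u_i\in U_{\mathbb Q}$ be the unipotent part of $k_i$ in its multiplicative Jordan decomposition.

**Lemma 6.** *The space $\mathfrak v$ is unchanged if, in its definition, $\log k^a$ is replaced by $\sum_i a_i\log u_i$ for each $a\in B$.*

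*Proof.* Let $\mathfrak m$ be the smallest $K$-invariant subspace of $\mathfrak u$ containing $[\mathfrak u,\mathfrak u]$ and all $\log[k_i,k_j]$. It suffices to show that the two expressions agree modulo $\mathfrak m$.

Let $N$ be the kernel of the homomorphism $U\to(\mathfrak u/\mathfrak m)\otimes\mathbb C$ induced by $\log$. It is Zariski closed, is normalized by $K$, and contains every $[k_i,k_j]$. So if $C$ is the Zariski closure of $KN$, then $N$ is normal in $C$ and $C/N$ is a commutative linear algebraic group.

In such a group, taking unipotent parts is a homomorphism. The map $C\to C/N$ preserves unipotent parts [12, §4]. As $k^a$ is unipotent, we get
$$k^a\equiv u_1^{a_1}\cdots u_m^{a_m}\pmod N.$$
Taking logarithms modulo $\mathfrak m$ proves the claim. ∎

*Proof of the Supplement.* Put $c=|G:G^\circ|$.

In Step 1, keep a basis of $A$ consisting of products of at most $n^2$ input matrices. These have polynomial bit size. The splitting of $F$ comes from [13], and the rest is rational linear algebra. In particular, $r$ is the number of sign changes in the characteristic polynomial of a Gram matrix, since Descartes' rule is exact for real-rooted polynomials.

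Step 2 finds at most $c$ coset representatives, each a word of length less than $c$. It yields at most $c|S|$ generators, each a word of length less than $2c$ in $S\cup S^{-1}$.

In Step 3, compute generators of $R$ by [13] and select $B$ from them.

In Step 4, compute $u_i$ in the algebra $\mathbb Q[k_i]$ by [13] and use Lemma 6. Keep a basis of the growing subspace consisting of conjugates of the initial vectors by words of length at most $n^2$ in the $k_i$. These again have polynomial bit size.

Each step therefore takes time polynomial in $c$ and the input length. ∎

**Remark.** No algorithm that writes out generating matrices for a finite-index subgroup of $G_{\mathbb Z}$ can meet this bound. This follows from a standard kind of Pell example (compare [15]). For $j\ge1$ put $d=2\cdot4^j$ and take the torus
$$G=\left\{\begin{pmatrix}x&dy\\ y&x\end{pmatrix}:x^2-dy^2=1\right\}.$$
Its Lie algebra is described by $O(j)$ bits. An integer point of infinite order satisfies $x+2^jy\sqrt2=\pm(3+2\sqrt2)^t$ with $t\ne0$. The coefficient of $\sqrt2$ on the right has $2$-adic valuation $1+v_2(t)$. So $2^{j-1}$ divides $t$, and $x$ has at least $2^{j-1}$ binary digits.

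**Example.** The proof of Lemma 3, together with Lemma 4, shows that $G_{\mathbb Z}$ has Hirsch number $\dim\mathfrak u+r$. For the test groups of degree $2s$ in [1, §6] we have $\dim\mathfrak u=2s(s-1)$ and
$$F=\prod_{d=1,3,\dots,2s-1}\mathbb Q[X_d]/(X_d^2-d).$$
The space $\pi(\mathfrak g)$ is spanned by the $X_d$. The trace conditions remove those $X_d$ for which $d$ is a square, and the trace form is positive definite on the span of the others. So $r$ is the number of nonsquares among $1,3,\dots,2s-1$. For $s=2,3,4$ this gives Hirsch numbers $5$, $14$ and $27$, in agreement with [1, Table 1].
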